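\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ansatz}[thm]{Ansatz}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BK}{\mathbb K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\msh}{\mu\mathit{sh}}
\newcommand{\mhom}{\mu\mathit{hom}}
\newcommand{\ssupp}{\mathit{ss}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\Loc}{\mathcal{L}\mathit{oc}}
\newcommand{\Ltw}{\Loc^{\mathrm{tw}}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
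\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\title[The Landau-Ginzburg model $M=J\otimes\BC$, $W=\det$]{A microlocal calculation of the\\ Landau-Ginzburg model $M=J\otimes \BC$, $W=\det$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The superpotential $z_1z_2z_3$ is the determinant of the Jordan algebra $\BR^3$. We calculate microlocal sheaves along the singular thimble of the determinant of every Euclidean Jordan algebra $J$, over any commutative ring and over the sphere spectrum. For the determinant of $r\times r$ matrices, the answer over a ring is local systems on $SU(r-1)$. In characteristic zero, when the Peirce constants of $J$ are even, the mirror is a graded hyperplane complement which specializes to the pair-of-pants for $J=\BR^r$. The four simple cubic Jordan algebras give the free associative quotients of the sphere spectrum by the four Hopf maps.
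\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to carry a basic calculation of mirror symmetry beyond toric superpotentials. In \cite{N1}, Nadler identified microlocal sheaves along the singular thimble of $z_1z_2z_3$ with torsion sheaves on $\BP^1\setminus\{0,1,\infty\}$, over a field of characteristic zero. He extended this to $z_1\cdots z_r$ in \cite{N2}. Abouzaid and Auroux \cite{AA} later embedded coherent sheaves on maximally degenerating hypersurfaces of $(\BC^\times)^n$ into Fukaya categories of toric Landau-Ginzburg models. In all of these cases the regular fiber of the superpotential is a torus.

We will regard $z_1\cdots z_r$ as the determinant of the Jordan algebra $\BR^r$, and replace $\BR^r$ by an arbitrary Euclidean Jordan algebra $J$ of rank $r$. Set $M=J\otimes\BC$ and $W=\det$. Concretely, $W$ is any product, in disjoint sets of variables, of polynomials from Table~\ref{table}, and $r$ is its degree.

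\begin{table}[h]
\small
\begin{tabular}{cccccc}
$M$ & $W$ & rank & $d$ & $\Lambda$ & $\Lambda'$\\ \hline
$\BC$ & $z$ & $1$ & $0$ & point & \\
$\BC^n$ & $z_1^2+\cdots+z_n^2$ & $2$ & $n-2$ & $S^{n-1}$ & point\\
$\operatorname{Sym}^2\BC^r$ & determinant & $r$ & $1$ & $SU(r)/SO(r)$ & $SU(r-1)/SO(r-1)$\\
$\BC^r\otimes\BC^r$ & determinant & $r$ & $2$ & $SU(r)$ & $SU(r-1)$\\
$\wedge^2\BC^{2r}$ & Pfaffian & $r$ & $4$ & $SU(2r)/Sp(r)$ & $SU(2r-2)/Sp(r-1)$\\
$\BC^{27}$ & Cartan cubic & $3$ & $8$ & $E_6/F_4$ & $S^9$
\end{tabular}
\medskip
\caption{The simple factors, with $n,r\geq 3$. Here $d$ is the Peirce constant.}\label{table}
\end{table}

The points of least norm in $W^{-1}(1)$ form the compact manifold
$$
\Lambda=\Big\{\sum_{j=1}^r e^{i\theta_j}c_j \;\Big|\; c_1,\ldots,c_r \text{ a Jordan frame of } J,\ \ \theta_1+\cdots+\theta_r=0\Big\}.
$$
The singular thimble is the Lagrangian cone $L=\Cone(\Lambda)\subset M$. For $J=\BR^3$, it is the skeleton of \cite{N1}, and we adopt the viewpoint of that paper.

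\begin{ansatz}[after \cite{N1}]
Microlocal sheaves supported on $L$ model the $A$-branes of $(M,W)$.
\end{ansatz}

\begin{remark}
Our theorems concern microlocal sheaves and do not depend on the ansatz. For the comparison with the wrapped Fukaya category of $M$ stopped at $\Lambda$, see \cite{GPS}. The image of $\Lambda$ in projective space is a homogeneous Lagrangian; for such Lagrangians and their Floer cohomology, see \cite{BG,Ir}.
\end{remark}

Fix a nonzero connective commutative ring spectrum $k$, for example an ordinary commutative ring or the sphere spectrum.

Let $\mu\Sh_L(M)$ denote the category of microlocal sheaves of $k$-modules along $L$, with no finiteness condition. Its compact objects are the wrapped microlocal sheaves, and its objects with perfect microstalks are the traditional ones studied in \cite{N1}.

Choose a primitive idempotent $c\in J$. Let $\Lambda'\subset\Lambda$ be the submanifold where $c_1=c$ and $\theta_1=0$. Let $\Ltw(\Lambda')$ denote the category of local systems of $k$-modules on $\Lambda'$, twisted by the Gauss map of $L$ as in Section~\ref{sect: prelim}.

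\begin{thm}[see Theorem~\ref{main thm}]\label{intro main}
Let $J$ be any Euclidean Jordan algebra of rank at least two. Restriction is a fully faithful functor
$$
\mu\Sh_L(M)\longrightarrow \Ltw(\Lambda').
$$
It is an equivalence if the simple factor containing $c$ has rank at least two. If that factor has rank one, the image is the localization described in Theorem~\ref{main thm}(3).
\end{thm}

Unless $J=\BR^r$, we may choose $c$ so as to obtain an equivalence. Over an ordinary ring, the twist is trivial on a $2$-connected space. Thus the determinant, the Pfaffian and the Cartan cubic give local systems on $SU(r-1)$, on $SU(2r-2)/Sp(r-1)$ and on $S^9$ respectively. We know of no earlier calculation in which $J$ has a simple factor of rank three or more.

To describe the mirror, let $J_1,\ldots,J_l$ be the simple factors of $J$, with ranks $r_i$ and Peirce constants $d_i$. Give $\BP^{r-1}$ homogeneous coordinates $y_{i,j}$, for $1\leq i\leq l$ and $0\leq j<r_i$, and place $y_{i,j}$ in cohomological degree $d_ij$. Introduce the affine variety
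$$
\cP_J=\{\,y_{1,0}+\cdots+y_{l,0}=0,\quad y_{1,r_1-1}\cdots y_{l,r_l-1}\neq0\,\}\subset\BP^{r-1}.
$$
Let $\QCoh(\cP_J)$ denote dg modules over its graded ring of functions, taken with zero differential.

\begin{thm}[see Theorem~\ref{mirror thm}]
Suppose that $k$ is a field of characteristic zero and every $d_i$ is even, or that $k$ is any ordinary commutative ring and $J=\BR^r$. Then
$$
\mu\Sh_L(M)\simeq\QCoh(\cP_J).
$$
\end{thm}

For $r\geq3$, the mirror is the complement of $l$ general hyperplanes in $\BP^{r-2}$. For a cubic, it is $\BP^1$ with one point removed for each irreducible factor. Taking $J=\BR^3$ and objects with perfect microstalks returns the main theorem of \cite{N1}.

The generality of the coefficients has visible consequences. The four simple cubics give the free associative quotients of $k$ by the Hopf maps $2,\eta,\nu,\sigma$ (Corollary~\ref{hopf cor}). In particular, the $A$-model of the symmetric $3\times3$ determinant is nonzero over a field exactly in characteristic two.

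\begin{remark}
The proof replaces $L$ by a smooth periodic Legendrian, which we call a helix. Translating the helix off itself in the direction of $ic$ proves full faithfulness. The image is then determined by a natural transformation $s$, which we show is additive under products.

Several ingredients come from earlier work. Morphisms into a family of translates were studied by Tamarkin \cite{T}. Doubling is due to Guillermou \cite{Gui}. It was developed in \cite{NS,KL}, and applied to non-exact Lagrangians and their obstructions in \cite{AI,IK}. The presentation of a monad as the cone of $s$ is the spherical functor pattern of \cite{N2,Sy,KL,AA}. One should think of $s$ as a disk potential, as in the conjecture of \cite{DG} for Legendrian tori, but we neither use nor prove such an interpretation.
\end{remark}

\begin{remark}
Theorem~\ref{main thm} allows the product of a simple factor with an arbitrary helix. It therefore also covers $W=\det_1\det_2^{e_2}\cdots\det_l^{e_l}$ for all positive integers $e_i$, where $\det_i$ is the determinant of $J_i$. We do not calculate the case in which every exponent exceeds one.
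\end{remark}


\section{Helix lemma}

\subsection{Preliminaries}\label{sect: prelim}

For a real analytic manifold $Y$, let $\Sh(Y)$ be the stable $\infty$-category of sheaves of $k$-modules, and let $\ssupp(F)\subset S^*Y$ denote singular support. We use the calculus of \cite{KS}, including the estimates of \cite[Section 5.4, Exercise V.7]{KS}. See \cite{JT,KL} for its extension to our coefficients. A Legendrian $Z\subset S^*Y$ carries the sheaf of categories $\msh_Z$ of microlocal sheaves, whose sheaves of morphisms are given by $\mhom$. We single out three facts.

\begin{enumerate}
\item[(A)] If $Z$ is smooth, then $\msh_Z$ is locally constant with stalk $\Mod_k$. It is classified by the stable Gauss map $Z\to U/O$ followed by the delooped $J$-homomorphism $U/O\to B\operatorname{Pic}(k)$ \cite{Gui}, \cite[Theorem 1.1]{Jin}.

\item[(B)] Let $q$ be a submersion. Suppose that a smooth Legendrian $Z$ is transverse at $p$ to the locus of covectors pulled back by $q$. Then its germ reduces to a smooth Legendrian germ $(\bar Z,\bar p)$. The microlocal direct image $q_!$ is an equivalence $\msh_{Z,p}\simeq\msh_{\bar Z,\bar p}$, and $\mhom(q_!E,G)_{\bar p}\simeq\mhom(E,q^!G)_p$. A proper direct image is, at $\bar p$, the sum of these contributions when all of them are transverse \cite[Sections 6.1, 7.5]{KS}.

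\item[(C)] Microlocalization along a submanifold commutes with direct image under a submersion which is proper on supports. If $f$ is noncharacteristic for $F$ and maps a submanifold $V'$ isomorphically to $V$, then $\mu_{V'}f^!F$ is the direct image of $\mu_VF$ under the map of conormal bundles \cite[Proposition 4.3.4, Section 6.7]{KS}.
\end{enumerate}

For a submanifold $V$ of a smooth Legendrian $Z$, set $\Ltw(V)=\Gamma(V,\msh_Z|_V)$. The stalk at a base point is corepresented by a compact object, the \emph{universal local system}. If $V$ is connected, it generates $\Ltw(V)$, and its endomorphisms are the twisted chains on the based loop space of $V$.

Let $M\neq 0$ be a Hermitian vector space. Choose a Lagrangian subspace $X\subset M$ and write $z=x+iy$, with $x,y\in X$. The form $\alpha=\frac12(x\cdot dy-y\cdot dx)$ does not depend on $X$. Equip $N=M\times\BR_h$ with the contact form
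$$
dh-\alpha=dt+y\cdot dx,\qquad t=h-\tfrac12\,x\cdot y.
$$
Set $Y=X\times\BR_t$. Then $N\subset S^*Y$ is the open locus of codirections whose $dt$-component $\tau$ is positive. Write $T_b$ for translation by $b$ in $t$.

\begin{defn}
Let $S\subset M$ be a compact connected semialgebraic analytic Lagrangian submanifold, invariant under unit scalars. Let $\theta:S\to\BR/\BZ$ satisfy $d\theta=\alpha|_S$. The associated \emph{helix}, \emph{link} and \emph{cone} are
$$
Z=\{(z,h)\in S\times\BR\mid h\equiv\theta(z)\},\qquad \Lambda=\theta^{-1}(0),\qquad L=\BR_{\geq0}\cdot\Lambda.
$$
\end{defn}

The helix is a smooth $T_1$-invariant Legendrian. The norm is constant on $S$, so $\theta$ increases at a constant rate under rotation, and $Z\simeq\Lambda\times\BR$. We regard $L=L\times\{0\}$ as a Legendrian in $N$. Then $L\cap Z=\Lambda$, and $L\cap T_bZ=\emptyset$ for $b\notin\BZ$.

We always choose $X$ so that $S\to X$ has finite fibers and $L\cap iX=\{0\}$. The first condition holds for generic $X$. Indeed, if $n=\dim_\BC M$, the complex Zariski closure of $S$ meets the $\BP^{2n-1}$ at infinity in dimension at most $n-1$, and a generic Lagrangian $\BP^{n-1}$ avoids this locus by Kleiman transversality. The second condition then holds after multiplying $X$ by a generic unit scalar.

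Set $\mu\Sh_L(M)=\msh_L(L)$. By invariance under contact transformations, it is independent of $X$ up to equivalences compatible with restriction. Since $L$ is conic and has a single codirection over $0\in Y$, we have, as in \cite[Section 2.1]{N1},
$$
\mu\Sh_L(M)\simeq\Sh_L(Y)/\Loc(Y).
$$

Call $F\in\Sh(Y)$ \emph{bounded} if it vanishes for large $|x|$. Call it \emph{tame} if $\ssupp(F)$ lies in a closed, subanalytic, $T_1$-invariant Legendrian of $S^*Y$ contained in $N$. Sheaves with singular support in $L$, or in finitely many translates of $Z$, are tame.

We will push such sheaves forward along a noncompact $t$-line. The statements for proper maps still apply, as one sees by first pushing forward along the covering $\BR\to\BR/\BZ$. This step is locally a sum or product of sheaves which are weakly constructible for a single stratification. Such sums and products are computed stalkwise, preserve singular support bounds, and commute with microlocalization.

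Translations of $M$ lift to an action of the Heisenberg group on $N$, induced by affine maps of $Y$. Let $\Pi$ be a vector subgroup which contains the $T_b$ and acts freely on $Y$. Let $\kappa:T^*Y\to\Pi^*$ be its moment map.

\begin{lemma}\label{translate lemma}
Let $F,G$ be tame, with $F$ bounded. There is a sheaf $\cH$ on $\Pi$ with the following properties.
\begin{enumerate}
\item Its costalk at $g$ is $\Hom(F,gG)$.
\item $\ssupp(\cH)\subset\{(g,-\kappa(p))\mid p\in\ssupp(F)\cap g\,\ssupp(G)\}$.
\item $\mu_0\cH\simeq(-\kappa)_*\mhom(F,G)$, compatibly with the identification of the global sections of each side with $\Hom(F,G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $K=\cHom(\mathit{pr}_2^*F,\mathit{pr}_1^!G)$ on $Y\times Y$, so that $\mhom(F,G)$ is the microlocalization of $K$ along the diagonal. The map $f:Y\times\Pi\to Y\times Y$, $f(v,g)=(g^{-1}v,v)$, is noncharacteristic for $K$, because $\tau>0$ on $\ssupp(G)$. Let $\cH$ be the direct image of $f^!K$ to $\Pi$. Then (1) is base change, (2) follows from the estimates for inverse and direct images, and (3) follows from (C).
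\end{proof}

For $\Pi=\{T_b\}$, we obtain two familiar statements. Call $b$ \emph{critical} if $\ssupp(F)$ meets $T_b\,\ssupp(G)$. For $b<b'$, the continuation map $T_bG\to T_{b'}G$ induces an equivalence on $\Hom(F,-)$ when $(b,b']$ contains no critical value. For small $b>0$, there is the Sato-Sabloff triangle
\begin{equation}\label{sato}
\Hom(F,T_{-b}G)\longrightarrow\Hom(F,G)\longrightarrow\Gamma(N,\mhom(F,G)).
\end{equation}

Finally, we recall doubling \cite[Part 11]{Gui}, \cite{NS,KL}. Since $Z\to Y$ is finite, the direct image of $\msh_Z$ is the sheafification of $B\mapsto\Sh_Z(B)/\Loc(B)$. For $b<b'$ near zero, convolution in $t$ with $k_{[b,b')}$ takes $F$ to the fiber of $T_bF\to T_{b'}F$, and so kills local systems. After shrinking a cover, these local operations glue to a functor
$$
\Ltw(Z)\longrightarrow\Sh(Y),\qquad E\longmapsto E*k_{[b,b')},
$$
which has bounded values and is exact in both arguments. The construction is local over $Y$ and the cover may be taken $T_1$-invariant. Thus compactness of $S$ replaces the usual compactness of the Legendrian.

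\subsection{Statement and proof}

Fix a negative power $\epsilon$ of two, small enough for the finitely many helices under consideration. If $\ssupp(F)$ lies in finitely many translates of $Z$, write $m_bF\in\Ltw(Z)$ for the microlocalization of $T_{-b}F$ along $Z$. Note that $m_{b-1}=T_1m_b$. For $E\in\Ltw(Z)$ and $j\in\BZ$, set
$$
E\tw j=T_jE[-2j].
$$

\begin{lemma}\label{double lemma}
For $u=\epsilon,2\epsilon,4\epsilon,\ldots,1$, there are functors $w_u:\Ltw(Z)\to\Sh(Y)$ and natural maps $E\to m_0w_uE$ such that $w_uE$ is bounded, $\ssupp(w_uE)\subset Z\cup T_uZ$, and the following hold.
\begin{enumerate}
\item If $u<1$, then $E\simeq m_0w_uE$ and $m_uw_uE\simeq E[-1]$.
\item If $G$ is tame and $\ssupp(G)\cap T_bZ=\emptyset$ for $0<b<u$, then microlocalization gives an equivalence
$$
\Hom(w_uE,G)\simeq\Gamma(Z,\mhom(E,G)).
$$
\item There is a natural triangle $E\tw1\xrightarrow{\ s\ }E\longrightarrow m_0w_1E$.
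\end{enumerate}
\end{lemma}

\begin{proof}
Set $w_\epsilon E=E*k_{[0,\epsilon)}$. Property (1) follows from the local formula.

For (2), set $v=\epsilon/3$ and $F=E*k_{[0,v)}$, and consider $H(b)=\Hom(T_bF,G)$. The singular supports of $T_bF$ and $G$ are disjoint for $0<b<2v$. Hence all continuation maps between the $H(b)$, for $b\in(0,2v]$, are equivalences. But $H(2v)\to H(v)$ is zero, since every map $k_{[0,v)}\to k_{[v,2v)}$ is zero. Thus $H$ vanishes on $(0,2v]$. The cone of $F\to w_\epsilon E$ is an extension of $T_vF$ and $T_{2v}F$, so $\Hom(w_\epsilon E,G)\simeq H(0)$. By \eqref{sato}, this is $\Gamma(N,\mhom(F,G))$, and only $Z$ contributes to it.

Now suppose that $w_u$ is constructed, with $u\leq\frac12$. Applying (2) to the sheaf $T_{-u}w_uE[1]$ gives a natural map
$$
\delta:T_uw_uE[-1]\longrightarrow w_uE\qquad\text{with } m_u(\delta)=\mathrm{id}.
$$
Set $w_{2u}E=\Cone(\delta)$. It has no singular support on $T_uZ$, and (1) follows when $2u<1$. If $G$ satisfies the hypothesis of (2) for $2u$, then $\Hom(T_uw_uE,G)=0$, by (2) for $u$ applied to $T_{-u}G$. This proves (2) for $2u$.

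When $u=\frac12$, the source of $s=m_0(\delta)$ is $m_{-1/2}w_{1/2}E[-1]=E\tw1$, which gives (3).
\end{proof}

Let $\cC(Z)$ denote the category of bounded sheaves with singular support in $Z$. The functor $m_0:\cC(Z)\to\Ltw(Z)$ preserves colimits. It is conservative, since a bounded local system vanishes. By Lemma~\ref{double lemma}(2), its left adjoint is $w_1$. Thus the objects $w_1U$, for $U$ a universal local system, are compact generators.

\begin{lemma}[Helix Lemma]\label{helix lemma}
Averaging over dilations gives an equivalence
$$
\Psi:\cC(Z)\xrightarrow{\ \sim\ }\mu\Sh_L(M).
$$
It commutes with restriction to $\Lambda$, via an equivalence $\beta:\msh_Z|_\Lambda\simeq\msh_L|_\Lambda$.
\end{lemma}

\begin{proof}
The dilations $D_\rho(x,t)=(\rho x,\rho^2t)$ act on $N$ by $(\rho z,\rho^2h)$, with contact Hamiltonian $2h$. Let $D:Y\times\BR_{>0}\to Y$ be the action map. For an open interval $I\subset\BR_{>0}$ with dualizing sheaf $\omega_I$, set $\Psi_IF=D_!(F\boxtimes\omega_I)$, and let $\Psi=\Psi_{\BR_{>0}}$. If $\ssupp(G)\subset\{h=0\}$, then $G$ is constant along dilation orbits. Hence the natural map $F\to\Psi F$ gives
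\begin{equation}\label{adj}
\Hom(\Psi F,G)\simeq\Hom(F,G).
\end{equation}

We will twice use the following observation. A sheaf whose singular support lies, over some ball, in the axis $\{0\}\times\BR\subset N$ is locally constant on that ball. Indeed, it is constant in the $X$-directions, and it is locally constant where $x\neq0$.

First we show that $\ssupp(\Psi F)\subset L$ for $F\in\cC(Z)$. For $I=(\rho_0,\rho_1)$, with $0<\rho_0<\rho_1<\infty$, the proper direct image estimate gives
\begin{equation}\label{estimate}
\ssupp(\Psi_IF)\subset I\cdot\Lambda\ \cup\ D_{\rho_0}Z\ \cup\ D_{\rho_1}Z.
\end{equation}
The front of $Z$ is closed and misses $0\in Y$, since $\Lambda\cap iX=\emptyset$. So the front of $D_{\rho_1}Z$ leaves every compact set as $\rho_1\to\infty$. As $\rho_0\to0$, the sets $D_{\rho_0}Z$ accumulate only on the axis. Therefore $\Psi F=\colim_I\Psi_IF$ has singular support in the union of $L$ and the axis. The points $(0,t)$ with $t\neq0$ are off the front of $L$, so the observation removes the rest of the axis.

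Next let $p\in\Lambda$, and let $q$ be a local quotient of $Y$ by dilations near the image of $p$. The covectors pulled back by $q$ form the hypersurface $\{h=0\}$. The helix meets it transversally in $\Lambda$, and $L$ is the preimage of the reduction of $Z$. By (B), the functor $\beta=q^!q_!$ is an equivalence $\msh_Z|_\Lambda\simeq\msh_L|_\Lambda$, and the unit $E\to\beta E$ induces
$$
\mhom(\beta E,G)|_\Lambda\simeq\mhom(E,G)|_\Lambda,\qquad G\in\msh_L.
$$
The dilation orbit of $p$ meets $Z$ only at $p$. So the estimate \eqref{estimate}, applied away from $\rho=1$, shows that only $\rho$ near $1$ contributes to $\Psi F$ at $p$. Thus along $\Lambda$, the map $F\to\Psi F$ is the unit $m_0F\to\beta m_0F$.

Combining this with \eqref{adj} and Lemma~\ref{double lemma}(2), we find for $G\in\Sh_L(Y)$ that
$$
\Hom(\Psi w_1E,G)\simeq\Gamma(\Lambda,\mhom(E,G))\simeq\Hom_{\Ltw(\Lambda)}(\beta E,G|_\Lambda).
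$$
This vanishes when $G$ is a local system, so it also calculates morphisms in the quotient $\mu\Sh_L(M)$. Restriction to $\Lambda$ preserves colimits, and it is conservative on the quotient by the observation. Hence the objects $\Psi w_1U$ are compact generators of $\mu\Sh_L(M)$.

Finally, take $G=\Psi F$. The action of $\Psi$ on $\Hom(w_1E,F)$ is identified with the action of $\beta$ on $\Hom(E,m_0F)$, which is an equivalence. Since $\Psi$ preserves colimits, the lemma follows.
\end{proof}

\subsection{Products}

Let $Z_1,Z_2$ be helices. Their \emph{product} $Z$ is the helix of $S_1\times S_2\subset M_1\oplus M_2$, with $\theta=\theta_1+\theta_2$. We take $X=X_1\oplus X_2$. Adding the $h$-coordinates gives a $\BZ$-covering $q:Z_1\times Z_2\to Z$.

Write $F_1\star F_2$ for the $!$-direct image of $F_1\boxtimes F_2$ under addition of the $t$-coordinates. The product of the conic Lagrangians over $Z_1$ and $Z_2$ is transverse to $\{\tau_1=\tau_2\}$. So (B) identifies $\msh_{Z_1}\boxtimes\msh_{Z_2}$ with $q^*\msh_Z$, and we may set $E_1\star E_2=q_!(E_1\boxtimes E_2)$ for twisted local systems. We have
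$$
E_1\tw1\star E_2\simeq(E_1\star E_2)\tw1\simeq E_1\star E_2\tw1.
$$
If each $F_i$ is bounded with singular support in finitely many translates of $Z_i$, then $\ssupp(F_1\star F_2)$ lies in the corresponding translates of $Z$, and (B) gives
$$
m_b(F_1\star F_2)\simeq\bigoplus_{b_1+b_2=b,\ b_1\bmod1}m_{b_1}F_1\star m_{b_2}F_2.
$$
We label the summands by the pairs $(b_1,b_2)$. If $U_1,U_2$ are universal local systems, then so is $U=U_1\star U_2$.

\begin{lemma}\label{sum lemma}
For suitable signs, the map $s:U\tw1\to U$ is homotopic to $\pm\, s\star1\pm1\star s$.
\end{lemma}

\begin{proof}
Identifications which move a shift across $\star$ are made up to sign. For $u=\epsilon,\ldots,\frac12$, set $F_u=w_uU_1\star w_{1/2}U_2$. Its singular support lies in the translates of $Z$ by $0$, $u$, $\frac12$, $\frac12+u$. By Lemma~\ref{double lemma}(2), there is a unique homotopy class
$$
\iota_u:w_uU\longrightarrow F_u
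$$
for which $m_0(\iota_u)$ is the inclusion of the summand $(0,0)$. Let $\lambda_u\in\pi_0\End(U)$ be the component of $m_u(\iota_u)$ in the summand $(u,0)$, which is $U[-1]$. We claim that $\lambda_u=\pm1$.

For $u=\epsilon$, it suffices by the universal property of $U$ to check this on the stalk at the base point, which we may move to a generic position. Its image $x\in X$ is then a regular value of $S\to X$. The points of $S$ over $x$ have heights $t$ which are distinct modulo $\frac12$, because distinct sheets have distinct differentials $dt=-y\cdot dx$.

Restrict to the line $\{x\}\times\BR$. For small $\epsilon$, both $w_\epsilon U$ and $F_\epsilon$ become sums of constant sheaves on intervals $[t,t+\epsilon)$, any two of which are equal or disjoint. By the local formula for doubling, the identification in Lemma~\ref{double lemma}(1) becomes the usual one between the microstalks at the two ends of such an interval. A map of constant sheaves on the interval induces the same map at both ends. It is the identity at the lower end, so $\lambda_\epsilon=\pm1$.

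Suppose the claim holds for some $u\leq\frac14$. In the diagram of triangles
$$
\begin{array}{ccccc}
w_uU&\longrightarrow&w_{2u}U&\longrightarrow&T_uw_uU\\
\big\downarrow{\scriptstyle\iota_u}&&\big\downarrow{\scriptstyle\iota_{2u}}&&\big\downarrow{\scriptstyle\iota'}\\
F_u&\longrightarrow&F_{2u}&\longrightarrow&T_uF_u
\end{array}
$$
the left square commutes by Lemma~\ref{double lemma}(2). Choose $\iota'$ to complete it to a map of triangles. Both connecting maps are the identity after applying $m_u$, so $m_u(\iota')=\pm\lambda_u=\pm1$. By Lemma~\ref{double lemma}(2) again, $\iota'=\pm T_u\iota_u$. Now apply $m_{2u}$ to the right square. Its upper arrow becomes the identity, and its lower arrow becomes the projection to the summand $(2u,0)$. Thus $\lambda_{2u}=\pm1$, and the claim is proved.

Set $F=F_{1/2}$ and $\iota=\iota_{1/2}$. By the claim and by symmetry, both components of $m_{1/2}(\iota)$, in the summands $(\frac12,0)$ and $(0,\frac12)$, are $\pm1$. We may therefore choose the signs in
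$$
\Delta=\pm\,\delta\star1\pm1\star\delta:\ T_{1/2}F[-1]\longrightarrow F
$$
so that $\Delta\circ T_{1/2}\iota[-1]$ and $\iota\circ\delta$ agree after applying $m_{1/2}$. By Lemma~\ref{double lemma}(2), they are homotopic. Apply $m_0$ and project to the summand $(0,0)$. The first map gives $\pm s\star1\pm1\star s$, and the second gives $s$.
\end{proof}

\subsection{Toy application}\label{sect: toy}

Let $S\subset\BC$ be the circle bounding area one, and let $X=\BR$. The coordinate $t$ increases strictly along $Z\simeq\BR$. So the front is a zigzag which cuts the plane into two regions, both unbounded in $x$. An object of $\cC(Z)$ vanishes on both regions. A nonzero weakly constructible sheaf supported on the front would have codirections with $\tau<0$. Hence $\cC(Z)=0$, and $s$ is invertible by Lemma~\ref{double lemma}(3).

Now let $Z$ be the product of $r$ such helices, so that $L$ is the thimble of $z_1\cdots z_r$, and let $k$ be an ordinary ring. The map $s$ of the $i$th factor gives an isomorphism $y_i:U\tw1\to U$. The ratios $y_i/y_j$ are the deck transformations of the universal covering $Z_1\times\cdots\times Z_r\to Z$. Thus $\End(U)$ is the Laurent polynomial ring which they generate.

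By Lemma~\ref{sum lemma}, after changing the signs of some $y_i$, we have $s=y_1+\cdots+y_r$. By Lemma~\ref{double lemma}, the ring map
$$
\End(U)\longrightarrow\End(w_1U)\simeq\Hom(U,\Cone(s))
$$
is the quotient by the nonzerodivisor $s/y_1$. The Helix Lemma now gives
\begin{equation}\label{pants}
\mu\Sh_L(\BC^r)\simeq\QCoh\big(\{y_1+\cdots+y_r=0,\ y_1\cdots y_r\neq0\}\subset\BP^{r-1}_k\big).
\end{equation}
Over a field of characteristic zero, this is Nadler's calculation \cite{N1,N2}.


\section{Landau-Ginzburg model}

\subsection{Background}

We recall some facts about Jordan algebras from \cite[Chapters III--V and X]{FK}.

Let $J$ be a Euclidean Jordan algebra of rank $r$ with unit $e$. Write $\ell_z$ for multiplication by $z$, and set $Q(z)=2\ell_z^2-\ell_{z^2}$. A Jordan frame is a system of orthogonal primitive idempotents $c_1,\ldots,c_r$ with sum $e$. The operators $\ell_{c_j}$ commute, and $\sum\lambda_jc_j$ has trace $\sum\lambda_j$ and determinant $\prod\lambda_j$. Idempotents $c,c'$ satisfy $\tr(cc')\geq0$, with equality only if $cc'=0$.

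A primitive idempotent $c$ gives the Peirce decomposition
$$
J=\BR c\oplus J(\tfrac12)\oplus J(0)
$$
into eigenspaces of $\ell_c$. The summand $J(0)$ is a Euclidean Jordan algebra of rank $r-1$, and $\det(\lambda c+z_0)=\lambda\det_{J(0)}(z_0)$ for $z_0\in J(0)$. If $J$ is simple and $r\geq 2$, then $J(0)$ is simple and $\dim J(\frac12)=d(r-1)$.

Equip $M=J\otimes\BC$ with the Hermitian form $\tr(z\bar z')/\pi$. The Shilov boundary
$$
S_J=\Big\{\sum e^{i\theta_j}c_j\ \Big|\ c_1,\ldots,c_r\text{ a Jordan frame},\ \theta_j\in\BR\Big\}
$$
is a compact connected real algebraic manifold. For $z\in S_J$, the operator $Q(z^{1/2})$ is unitary, preserves $S_J$, takes $e$ to $z$, and multiplies $\det$ by $\det z$. In particular $T_zS_J=Q(z^{1/2})(iJ)$. If $\xi+i\zeta\in S_J$, with $\xi,\zeta\in J$, then
\begin{equation}\label{unitary}
[\ell_\xi,\ell_\zeta]=0,\qquad \xi^2+\zeta^2=e.
\end{equation}

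\subsection{Superpotential}\label{sect: super}

The formula for $T_zS_J$ shows that $S_J$ is Lagrangian and that
$$
\alpha|_{S_J}=\frac{1}{2\pi}\,d\arg\det.
$$
So $\theta=\arg\det/2\pi$ defines a helix, whose link and cone are those of the introduction. It is the product of the helices of the simple factors. For a monomial $W=\prod\det_i^{e_i}$, one takes instead $S=\prod\sqrt{e_i}\,S_{J_i}$ and $\theta=\arg W/2\pi$.

The links of the simple factors are listed in Table~\ref{table}. They are connected and simply connected. In rank two, $L$ is the linear subspace $\BR e\oplus i\ker(\tr)$.

Identify the Lagrangian Grassmannian with the symmetric unitary operators. The Gauss map of $S_J$ is then homotopic to $z\mapsto Q(z)$. Along $\Lambda$ it is homotopic to the Gauss map of $L$, by a rotation in the complex line $\BC z$.

Suppose $J$ is simple. The loop $e^{i\psi}c+(e-c)$ lifts to a path in $Z$ from a point to its translate by $T_1$. Along this loop, $Q$ acts on the Peirce spaces by $e^{2i\psi}$, $e^{i\psi}$, $1$. Its Maslov index is therefore $2+d(r-1)$. By (A), the object $T_1U$ is the shift of $U$ by this index, up to a universal sign. The sign is fixed by the circle, where $s:U\tw1\to U$ is invertible. Hence
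\begin{equation}\label{degree}
U\tw1\simeq U[d(r-1)].
\end{equation}

\subsection{Calculation}

Let $J_1$ be simple of rank $r_1$, with Peirce constant $d_1$, helix $Z_1$, and a primitive idempotent $c$. Let $Z$ be either $Z_1$ or the product of $Z_1$ with an arbitrary helix $Z_2$. Write $M,S,\Lambda,L$ for the data of $Z$, and assume $\dim_\BC M\geq2$.

For $z\in M$ with first component $z_1\in J_1\otimes\BC$, set $f(z)=\operatorname{Re}\tr(z_1c)$. On $S$ we have $f=\sum\tr(c_jc)\cos\theta_j$, where the coefficients are nonnegative and sum to one. So $f\leq1$ on $S$, with equality exactly when $z_1\in c+S_{J_1(0)}$. Set
$$
Z'=Z\cap\{f=1\},\qquad\Lambda'=\Lambda\cap\{f=1\},
$$
and define $Z_1'\subset Z_1$ in the same way. Since $Z'$ is a translate of a helix in a subspace of $M$, it retracts onto $\Lambda'$.

\begin{thm}\label{main thm}
\begin{enumerate}
\item Restriction $\mu\Sh_L(M)\to\Ltw(\Lambda')$ is fully faithful.
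\item If $r_1\geq2$, it is an equivalence.
\item If $r_1=1$, then $\Ltw(\Lambda')\simeq\Ltw(Z_2)$, and the image is generated under shifts and colimits by
$$
U_2[s^{-1}]=\colim\big(U_2\xrightarrow{s\tw{-1}}U_2\tw{-1}\xrightarrow{s\tw{-2}}U_2\tw{-2}\longrightarrow\cdots\big).
$$
\end{enumerate}
\end{thm}

\begin{proof}
By the Helix Lemma, we may study instead the functor $\cC(Z)\to\Ltw(Z')$ given by $F\mapsto m_0F|_{Z'}$. Multiplying $X$ by a generic unit scalar, we may assume $c\notin X$.

\medskip
\emph{Step 1: full faithfulness.} Let $\Pi=\BR^2$ act on $N$ by the Heisenberg translations
$$
g_{a,b}(z,h)=\Big(z-iac,\ h+b+\frac{a}{2\pi}f(z)\Big).
$$
The action on $Y$ is free since $c\notin X$. Its moment map is $\kappa=\tau\cdot(f/\pi,1)$. Given $F,G\in\cC(Z)$, let $\cH$ be the sheaf on $\BR^2$ of Lemma~\ref{translate lemma}.

Let us find when $Z$ meets $g_{a,b}Z$. If $a=0$, then $b\in\BZ$. Suppose that $a\neq0$ and that both $z$ and $z-iac$ lie in $S$. Write $z_1=\xi+i\zeta$. Comparing the two instances of \eqref{unitary} gives
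$$
[\ell_\xi,\ell_c]=0,\qquad 2c\zeta=ac.
$$
The first equation, applied to $c$, says that $\xi$ has no component in $J_1(\frac12)$. The second says that $\zeta\in\frac a2c+J_1(0)$. Using \eqref{unitary} once more, we obtain
$$
z_1=e^{i\psi}c+z_0,\qquad z_1-iac=e^{-i\psi}c+z_0,\qquad a=2\sin\psi,
$$
with $z_0\in J_1(0)\otimes\BC$. So $\theta$ changes by $-\psi/\pi$, and $f(z)=\cos\psi$. Therefore
$$
b\equiv-\frac{2\psi+\sin2\psi}{2\pi}\pmod 1.
$$
Define $\phi:[-2,2]\to[-\frac12,\frac12]$ by $\phi(2\sin\psi)=(2\psi+\sin2\psi)/2\pi$, for $|\psi|\leq\pi/2$. It is odd and strictly increasing, with $\phi'(0)=1/\pi$. We have shown that $\cH$ is locally constant away from the curves
$$
b=j\pm\phi(a),\qquad j\in\BZ,\quad|a|\leq2.
$$

Two of these curves cross at the origin. They cut a neighborhood of it into left, right, upper and lower sectors. The left sector is joined to infinity by the ray $\{a<0,\ b=0\}$, which meets none of the curves. For large $|a|$, the supports of $F$ and $g_{a,b}G$ are disjoint. Hence \emph{$\cH$ vanishes on the left sector}.

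Consider the covector $\gamma=-(1/\pi,1)$ at the origin. By Lemma~\ref{translate lemma}(3),
$$
(\mu_0\cH)_\gamma\simeq\colim_{v\to0^+}\Gamma\big(Z\cap\{f>1-v\},\mhom(F,G)\big)\simeq\Hom(m_0F|_{Z'},m_0G|_{Z'}).
$$
For the second equivalence, note that $\mhom(F,G)$ is locally constant on $Z$. Moreover, for small $v$, the inclusion of $Z'$ in $Z\cap\{f>1-v\}$ is a homotopy equivalence, since this holds on the compact semialgebraic set $S$. The same lemma identifies the restriction map on morphisms with the natural map $\Gamma_{\{0\}}(\cH)\to(\mu_0\cH)_\gamma$.

By the stalk formula \cite[Theorem 4.3.2]{KS}, the cone of this map is
$$
\colim_{C,B}\ \Gamma_{C\setminus\{0\}}(B\setminus\{0\},\cH).
$$
Here $B$ runs over small disks about the origin, and $C$ runs over closed convex cones with $C\setminus\{0\}\subset\{b<-a/\pi\}$. The curve $b=-\phi(a)$ is tangent to the boundary of this half-plane. So, for $C$ wide and $B$ small, $C\setminus\{0\}$ meets only one of the four arcs issuing from the origin. This is the arc $\{b=\phi(a),\ a<0\}$ between the left and lower sectors, and it lies in the interior of $C$.

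The sheaf $\cH$ vanishes above this arc. By Lemma~\ref{translate lemma}(2), its singular support along the arc has negative $db$-component, so it consists of downward conormals. Let $C^+\subset B\setminus\{0\}$ be a slightly wider open sector than $C$, and let $V$ be the part of $C^+$ on or below the arc. Then $\cH|_{C^+}$ is a constant sheaf on the closed subset $V$. Its cohomology with supports in $C\setminus\{0\}$ is the relative cohomology of the pair $(V,V\setminus C)$. Both spaces are contractible, so this vanishes. This proves (1).

\medskip
\emph{Step 2: the case $Z=Z_1$.} Here $r_1\geq2$. Let $U'$ and $U$ be the universal local systems on $Z'$ and $Z$ at a common base point. Our functor is restriction of scalars along
$$
R'=\End(U')\longrightarrow R=\End(U)\longrightarrow A=\End(w_1U).
$$
Since $\Lambda'$ and $\Lambda$ are simply connected, $R'$ and $R$ are connective. The rings $\pi_0R'$ and $\pi_0R$ are the coinvariants of $\pi_0k$ under $\pi_2\Lambda'$ and $\pi_2\Lambda$, acting through the twist.

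If $r_1=2$, the twist is trivial since $L$ is linear. If $r_1\geq3$, the map $\pi_2\Lambda'\to\pi_2\Lambda$ is surjective. Indeed, its target vanishes unless $d_1=1$, and in that case it is the map $\pi_1SO(r_1-1)\to\pi_1SO(r_1)$. So in all cases $\pi_0R'\simeq\pi_0R$.

By Lemma~\ref{double lemma} and \eqref{degree}, the fiber of $R\to A$ is $R[d_1(r_1-1)]$, and $d_1(r_1-1)\geq1$. Hence $A$ is connective and $\pi_0R'\simeq\pi_0A$.

Let $K$ be the cone of $R'\to A$. Step 1 says that $A\otimes_{R'}A\simeq A$, so $K\otimes_{R'}A=0$. But $K$ is bounded below, and its lowest nonzero homotopy group would survive in this tensor product. Thus $K=0$, which proves (2) in this case.

We record a consequence, now writing $U_1,U_1'$ for $U,U'$. The equivalence $R'\simeq A$ says that $U_1'\to\Cone(s)|_{Z_1'}$ is invertible. In other words, the unit and $s$ together give
$$
U_1'\oplus U_1\tw1|_{Z_1'}\xrightarrow{\ \sim\ }U_1|_{Z_1'}.
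$$
We may iterate this. By \eqref{degree}, the connectivity of the stalks of $U_1\tw j$ tends to infinity with $j$. Therefore
\begin{equation}\label{free}
U_1|_{Z_1'}\simeq\bigoplus_{j\geq0}U_1'\tw j,
\end{equation}
and $s$ is the inclusion of the summands with $j\geq1$.

\medskip
\emph{Step 3: products.} Our functor is fully faithful and preserves colimits. So its image is generated by $\Cone(s)|_{Z'}$, the image of the generator $w_1U$, where $U=U_1\star U_2$.

Suppose $r_1\geq2$. The covering $Z_1\times Z_2\to Z$ restricts to a covering $Z_1'\times Z_2\to Z'$. The manifold $Z'$ is connected, since $Z_1'$ and $S_2$ are, and its universal local system is $U'=U_1'\star U_2$. By \eqref{free}, the restriction of $s$ to $Z'$ takes the form
$$
\bigoplus_{j\geq1}U'\tw j\longrightarrow\bigoplus_{j\geq0}U'\tw j.
$$
By Lemma~\ref{sum lemma}, it maps $U'\tw j$ to $U'\tw j$ by $\pm1$, and to $U'\tw{j-1}$ by $\pm1\star s$, with no other components. Adding the identity of the summand $j=0$ gives a triangular map with invertible diagonal. It is invertible on each partial sum over $0\leq j\leq j_0$, and hence invertible. Thus $\Cone(s)|_{Z'}\simeq U'$, which proves (2).

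Suppose $r_1=1$. Then $Z_1'\simeq\BZ$ and $Z'\simeq Z_2$. On the first factor, $s$ is invertible by Section~\ref{sect: toy}, and its powers give \eqref{free} with $j$ running over all of $\BZ$. By Lemma~\ref{sum lemma}, the restriction of $s$ to $Z'$ is the endomorphism of $\bigoplus_{j\in\BZ}U_2\tw j$ with the same components as above. Its cone is the telescope $U_2[s^{-1}]$, which proves (3).
\end{proof}

\subsection{Mirror symmetry}

We return to the determinant of $J=J_1\oplus\cdots\oplus J_l$, and to the graded variety $\cP_J$ of the introduction.

\begin{thm}\label{mirror thm}
Suppose that $k$ is a field of characteristic zero and every $d_i$ is even, or that $k$ is any ordinary commutative ring and $J=\BR^r$. Then
$$
\mu\Sh_L(M)\simeq\QCoh(\cP_J).
$$
Objects with perfect microstalks correspond to modules which are perfect over $k$.
\end{thm}

\begin{proof}
For $J=\BR^r$, the equivalence is \eqref{pants}. Otherwise, we may assume $r_1\geq2$. By Theorem~\ref{main thm}, we must calculate $\Ltw(Z')$. By descent along $Z_1'\times Z_2\times\cdots\times Z_l\to Z'$, it is the category of $\BZ^{l-1}$-equivariant objects of
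$$
\Ltw(Z_1')\otimes\Ltw(Z_2)\otimes\cdots\otimes\Ltw(Z_l).
$$
A lattice vector $(n_1,\ldots,n_l)$, with $\sum n_i=0$, acts by $\tw{n_i}$ on the $i$th factor.

Since $d_i$ is even, Table~\ref{table} shows that the link $\Lambda_i$ is $2$-connected, so its twist is trivial. It is classical that these symmetric spaces are rationally products of odd spheres,
$$
\Lambda_i\simeq_{\mathbb Q}S^{d_i+1}\times S^{2d_i+1}\times\cdots\times S^{(r_i-1)d_i+1}.
$$
So chains on the loop space of $\Lambda_i$ form a polynomial dg algebra with zero differential, on generators of cohomological degrees $-d_i,\ldots,-(r_i-1)d_i$. Name these generators $y_{i,j}/y_{i,r_i-1}$, for $0\leq j<r_i-1$. The same applies to $Z_1'$, where the generator $y_{1,0}/y_{1,r_1-1}$ is absent.

Under $Z_i\simeq\Lambda_i\times\BR$, the translation $T_1$ acts on $\Lambda_i$ by an $r_i$th root of unity. For $r_i\geq2$, this scalar comes from the connected group $SO(d_i+2)$, $SU(r_i)$, $SU(2r_i)$ or $E_6$ acting on $\Lambda_i$, so it is homotopic to the identity. The same is true for $Z_1'$, which is a copy of the helix of $J_1(0)$. An invertible local system on a simply connected space is a shift of the constant one. So by \eqref{degree}, the functor $\tw1$ on the $i$th factor is isomorphic to the even shift $[d_i(r_i-1)]$.

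Passing to equivariant objects therefore adjoins central invertible variables $y_{i,r_i-1}/y_{1,r_1-1}$, for $2\leq i\leq l$, in the stated degrees. The resulting graded ring is that of $\cP_J$, once its defining equation is used to eliminate $y_{1,0}$.

In both cases, the microstalk corresponds to the underlying $k$-module, which gives the last assertion.
\end{proof}

\subsection{Hopf maps}

For $\chi\in\pi_*k$, let $k/\!/\chi$ denote the free associative ($E_1$) $k$-algebra with a null-homotopy of $\chi$.

\begin{cor}\label{hopf cor}
Let $J$ be the algebra of Hermitian $3\times3$ matrices over $\BK=\BR,\BC,\mathbb H$ or $\mathbb O$, and let $d=\dim_\BR\BK$. Let $\chi\in\pi_{d-1}k$ be the image of $2,\eta,\nu$ or $\sigma$ respectively. Then
$$
\mu\Sh_L(M)\simeq\Mod(k/\!/\chi).
$$
\end{cor}

\begin{proof}
By Theorem~\ref{main thm}, we must find the twist on $\Lambda'=S^{d+1}$. Its points are
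$$
z=c+e^{i\psi}c_2+e^{-i\psi}(e-c-c_2),\qquad0\leq\psi\leq\pi,
$$
where $c_2$ runs over the space $\BK\BP^1=S^d$ of primitive idempotents of $J(0)$.

The operator $Q(z)$ preserves the Peirce decomposition for $c$. On $\BC c$ it is the identity. On $J(0)\otimes\BC$ it is the Gauss map for an algebra of rank two, which is null-homotopic since that thimble is linear. On the complexification of $J(\frac12)=\BK^2$, it acts by $e^{i\psi}$ on the line $c_2$ and by $e^{-i\psi}$ on its orthogonal complement.

Multiply this last summand by the null-homotopic scalar $e^{i\psi}$. We obtain the family of loops which act by $e^{2i\psi}$ on the line $c_2$ and trivially on its complement. Under Bott periodicity $\pi_{d+1}(U/O)\simeq\pi_d(BO)$, in the form of \cite[Section 2.2]{Jin}, this is the class of the Hopf bundle on $\BK\BP^1$, up to sign.

By (A), the twist has clutching map $S^d\to BGL_1(k)$ given by the $J$-homomorphism of the Hopf bundle. Its class is the unit $-1$ for $d=1$, and $\pm\chi$ for $d=2,4,8$. The twisted chains on $\Omega S^{d+1}$ are the Thom spectrum of the induced loop map. By \cite[Section 4]{AB}, this Thom spectrum is the free $E_1$ $k$-algebra in which the clutching class is trivialized. That is $k/\!/\chi$ in all four cases, since for $d=1$ the relation $-1\simeq1$ is a null-homotopy of $2$.
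\end{proof}


\end{document}
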